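\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\SDD}{SDD}
\DeclareMathOperator{\im}{im}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\claim}[2]{\medskip\noindent{\sc Claim #1.} {\em #2}\par\medskip\noindent{\em SubProof}.\ }

\begin{document}

\begin{center}
{\bf\Large Tetravalent Edge-Transitive Graphs Over Subdivided Doubles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

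\begin{abstract}
There are at most $n^{O(\log n)}$ connected tetravalent vertex- and edge-transitive graphs of order at most $n$. We show that without vertex-transitivity the number is at least $\exp(n^{1/2-o(1)})$. This many graphs can be found among the $\ZZ_2^2$-covers of a single subdivided double, all with the same spectrum. They are indexed by the invariant cosets of a binary code, and are counted by means of the syzygies of a generic matrix with two rows. It follows that almost every tetravalent edge-transitive graph is semisymmetric and worthy, has no small edge-transitive group, and is not a regular cover of any small graph.
\end{abstract}

\section{Introduction}

Tetravalent edge-transitive graphs are of three kinds: arc-transitive, half-arc-transitive, and \emph{semisymmetric} (not vertex-transitive). Describing them is a long-standing project of algebraic graph theory. For vertex-transitive graphs there is a working method, which goes back to Gardiner and Praeger \cite{GP}. One factors out a normal subgroup, describes the graphs with a degenerate quotient, and recovers the others as regular covers. For instance, Kuzman, Malni\v c and Poto\v cnik \cite{KMP} showed that if the quotient by an abelian minimal normal subgroup of odd order is a cycle, then the graph is determined by a divisor of $x^k\pm1$ over a prime field. (Terminology is explained in Section~\ref{sec:prelim}.)

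The main obstacle, the presence of very large vertex stabilizers, is removed by the following theorem. It combines a bound of Gardiner \cite{Gar} for $2$-arc-transitive graphs with results of Poto\v cnik, Spiga and Verret \cite{PSV1} and of Spiga and Verret \cite[Theorem 1.3]{SV}.

\begin{theorem}\label{thm:known}
With finitely many exceptions, a connected tetravalent vertex- and edge-transitive graph of order $n$ either is a Praeger--Xu graph, or has at most $n^2$ automorphisms.
\end{theorem}

A Praeger--Xu graph is specified by two integers not exceeding its order. A counting argument of Poto\v cnik, Spiga and Verret \cite{PSV2}, recalled in Lemma~\ref{lem:few}, then shows that there are only $n^{O(\log n)}$ tetravalent vertex- and edge-transitive graphs of order at most $n$. Results of the type of Theorem~\ref{thm:known} are also the reason why the census of Poto\v cnik and Wilson \cite{PW2} is complete for these graphs.

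The semisymmetric part of the census is not known to be complete, and no analogue of Theorem~\ref{thm:known} is available for it. De Saedeleer, Leemans, Mixer and Pisanski \cite[Problem 2]{DLMP} ask for a classification of the semisymmetric graphs with large vertex stabilizers. In this paper we show that, already in valence $4$, these graphs vastly outnumber all the others. No list of families described by $(\log n)^{O(1)}$ bits per graph can contain them. We first give the construction.

\begin{definition}\label{def:config}
Let $q,r\geq4$ be powers of $2$ and let $m=r-1$. Let $\Lambda=\ZZ_q^{2m}$ have basis $a_1,\dots,a_m,b_1,\dots,b_m$, and put $a_0=b_0=0$. The \emph{points} are the elements of $P=\ZZ_3\times\Lambda$ and the \emph{lines} are the elements of $L=\ZZ_r\times\Lambda$. The line $(c,\lambda)$ consists of the three points
$$(0,\lambda),\qquad (1,\lambda+a_c),\qquad (2,\lambda+b_c).$$
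The first coordinate of a point is its \emph{type}, and that of a line is its \emph{colour}. The point-line incidence graph is denoted by $\Theta$.
\end{definition}

\begin{definition}
A \emph{link} is a path $(\ell,p,\ell')$ in $\Theta$ whose lines have colours $c$ and $c+1$, for some $c\in\ZZ_r$. The tetravalent graph $\Delta$ has the links as its vertices. Two links $(\ell^-,p',\ell)$ and $(\ell,p,\ell^+)$ are joined by an edge whenever $p\neq p'$, and $\ell$ is the \emph{middle line} of this edge.
\end{definition}

\begin{definition}\label{def:graph}
Let $t\colon L\to\ZZ_2$ be a function. A \emph{state} of a line $\ell$ is one of the four functions $\alpha\colon\ell\to\ZZ_2$ with $\sum_{p\in\ell}\alpha(p)=t(\ell)$. The bipartite graph $\Gamma_t$ has the following vertices.
\begin{itemize}
\item \emph{White} vertices $(e,\alpha)$, where $e$ is an edge of $\Delta$ and $\alpha$ is a state of its middle line.
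\item \emph{Black} vertices $(v,\alpha,\beta)$, where $v=(\ell,p,\ell')$ is a link, and $\alpha$, $\beta$ are states of $\ell$, $\ell'$ with $\alpha(p)=\beta(p)$.
\end{itemize}
The vertices $(e,\gamma)$ and $(v,\alpha,\beta)$ are adjacent if $e$ is incident with $v$ and $\gamma\in\{\alpha,\beta\}$.
\end{definition}

A black vertex over $v$ has one neighbour over each of the four edges at $v$. A white vertex over $e$ has two neighbours over each end of $e$. So $\Gamma_t$ is tetravalent, and it has $48rq^{2m}$ vertices. Its symmetry depends on $t$ as follows.

\begin{definition}
Let $Q$ be the group of those automorphisms of $\Theta$ that permute the three types and act on the colours by a map $c\mapsto\pm c+s$. Define $\delta\colon\ZZ_2^P\to\ZZ_2^L$ by $(\delta f)(\ell)=\sum_{p\in\ell}f(p)$. Then $Q$ acts on the space $T=\ZZ_2^L/\im\delta$ of cosets of the code $\im\delta$. We write $[t]$ for the coset of $t$, and $T^Q$ for the subspace of cosets fixed by $Q$.
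\end{definition}

\begin{example}
The zero coset is always in $T^Q$. For $q=r=4$ it gives a semisymmetric graph $\Gamma_0$ on $786432$ vertices, lying over a graph $\Delta$ on $49152$ vertices.
\end{example}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$. For every sufficiently large $n$ there are at least $\exp(n^{1/2-\varepsilon})$ pairwise nonisomorphic connected tetravalent semisymmetric graphs of order at most $n$. They can be chosen to be worthy, to have the same adjacency spectrum, and to be regular $\ZZ_2^2$-covers of one and the same graph.
\end{theorem}

This tells us what a typical tetravalent edge-transitive graph looks like.

\begin{corollary}\label{cor:typical}
Let $\varepsilon>0$. Among the isomorphism classes of connected tetravalent edge-transitive graphs $\Gamma$ of order at most $n$, the proportion of those with all of the following properties tends to $1$ as $n\to\infty$.
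\begin{enumerate}
\item[(a)] $\Gamma$ is semisymmetric and worthy.
\item[(b)] Every edge-transitive subgroup of $\Aut(\Gamma)$ has order greater than $\exp(n^{1/4-\varepsilon})$.
\item[(c)] $\Gamma$ is not a regular cover of any graph with at most $n^{1/2-\varepsilon}$ vertices.
\item[(d)] $\Aut(\Gamma)$ has normal subgroups $K<N$ such that $K$ is semiregular, $N$ is not, and $N/K$ is an elementary abelian $2$-group.
\end{enumerate}
\end{corollary}

By (b) and (c), the two usual sources of examples, small completions of amalgams and covers of small base graphs, miss almost all of these graphs. By (d), an elementary abelian $2$-group like the code used in our construction is almost always present. We do not determine the exact growth: the only upper bound we have is the trivial one, $\exp(O(n\log n))$.

Theorem~\ref{thm:main} is deduced from two statements about the graphs $\Gamma_t$.

\begin{theorem}\label{thm:iso}
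Each $\Gamma_t$ is a connected worthy graph which is not vertex-transitive. It is a regular $\ZZ_2^2$-cover of the subdivided double of $\Delta$, and its spectrum does not depend on $t$. Moreover, $\Gamma_t\cong\Gamma_{t'}$ if and only if $[t]$ and $[t']$ lie in the same $Q$-orbit, and $\Gamma_t$ is edge-transitive if and only if $[t]\in T^Q$.
\end{theorem}

\begin{theorem}\label{thm:dim}
We have
$$\dim T^Q\ \geq\ \frac{m}{4r}\binom{q+m-2}{m-1}.$$
\end{theorem}

Encoding a system of parity equations in a graph is an idea of Cai, F\"urer and Immerman \cite{CFI}. A vertex-transitive form of their construction appears in \cite{FKPV}. The way in which the states are joined in Definition~\ref{def:graph} is modelled on the partial line graphs of Poto\v cnik and Wilson \cite{PW1}. The point of the present construction is that a single system of equations admits very many inequivalent right-hand sides that all preserve edge-transitivity.

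Section~\ref{sec:prelim} collects what we need about covers, counting and polynomials. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains two further examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and covering projections}

Graphs are finite. They are also simple, except that quotient graphs may have loops, semiedges and parallel edges. A graph is \emph{worthy} if no two of its vertices have the same neighbours. The \emph{subdivided double} $\SDD(X)$ of a tetravalent graph $X$ has one white vertex for each edge of $X$ and two black vertices for each vertex of $X$, with adjacency given by incidence in $X$.

A group of automorphisms is \emph{semiregular} if its vertex stabilizers are trivial. If $K\leq\Aut(\Gamma)$ is semiregular, then $\Gamma$ is a \emph{regular $K$-cover} of the quotient $\Gamma/K$. For voltage assignments and lifts of automorphisms we refer to \cite{MMP}.

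\subsection{The graphs $\Theta$ and $\Delta$}

In Definition~\ref{def:config}, each line has one point of each type and each point lies on one line of each colour. Two lines share at most one point, since each of the maps $c\mapsto a_c$, $c\mapsto b_c$ and $c\mapsto b_c-a_c$ is injective.

The graph $\Theta$ is a regular $\Lambda$-cover of the complete bipartite graph $K_{3,r}$ on the types and the colours. The edges at type $0$ and at colour $0$ form a spanning tree with zero voltages, and the remaining $2m$ edges carry a basis of $\Lambda$. So $\Theta$ is connected and is the cover defined by the characteristic quotient $H_1(K_{3,r};\ZZ_q)$ of the fundamental group. Hence every automorphism of $K_{3,r}$ lifts, and
\begin{equation}\label{eq:Q}
Q/\Lambda\cong\Sym(3)\times\Dih(r),\qquad |Q|=12r|\Lambda|,
\end{equation}
where $\Dih(r)$ has order $2r$.

\begin{lemma}\label{lem:Delta}
The graph $\Delta$ is simple, and $Q$ acts regularly on its arcs. The edges with a given middle line $\ell$ form a hexagon on the six links containing $\ell$. The two bipartition classes of this hexagon are the links that begin with $\ell$ and those that end with $\ell$, and two of its vertices are antipodal exactly when they have the same point.
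\end{lemma}

\begin{proof}
Adjacent links share only the middle line, so $\Delta$ is simple. The edges with middle line $\ell$ form $K_{3,3}$ minus the perfect matching given by the points of $\ell$. This proves the assertions about the hexagon.

Up to translation by $\Lambda$, an arc is specified by the colour of its middle line, a direction around $\ZZ_r$, and an ordered pair of distinct types. The group $\Sym(3)\times\Dih(r)$ is regular on these $12r$ triples, so \eqref{eq:Q} completes the proof.
\end{proof}

The next lemma will let us recover the types from $\Theta$ and its colours.

\begin{lemma}\label{lem:types}
Let $(\ell,p,\ell')$ be a link with colours $c$ and $c+1$. Let $p^-\in\ell$ and $p^+\in\ell'$ be points other than $p$. Then $p^-$ and $p^+$ have different types if and only if the path $(p^-,\ell,p,\ell',p^+)$ lies on a cyclically reduced closed walk of length $12$ in $\Theta$ whose lines all have colour $c$ or $c+1$.
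\end{lemma}

\begin{proof}
Put $w_0=0$, $w_1=a_c-a_{c+1}$ and $w_2=b_c-b_{c+1}$. Passing from a line of colour $c$ to a line of colour $c+1$ through a point of type $i$ adds $w_i$ to the $\Lambda$-coordinate. The reverse step subtracts $w_i$. So a walk that alternates between the two colours, through points of types $i_1,\dots,i_6$, is closed if and only if
$$w_{i_1}+w_{i_3}+w_{i_5}=w_{i_2}+w_{i_4}+w_{i_6}.$$
As $\langle w_1,w_2\rangle\cong\ZZ_q^2$ and $q\geq4$, this says that the multisets $\{i_1,i_3,i_5\}$ and $\{i_2,i_4,i_6\}$ are equal. In a cyclically reduced walk, cyclically consecutive types differ. Equality then forces $i_4=i_1$, and so $i_3\neq i_1$. Conversely, if $i_1,i_2,i_3$ are distinct, then the walk with types $i_1,i_2,i_3,i_1,i_2,i_3$ is closed.
\end{proof}

\subsection{Counting graphs with small groups}

Lubotzky \cite{Lub} proved that the number of $d$-generated groups of order at most $M$ is at most $\exp(O(d\log^2M))$, with an absolute implied constant. We apply this as in \cite{PSV2}.

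\begin{lemma}\label{lem:few}
Up to isomorphism, the number of connected tetravalent graphs of order at most $n$ that
\begin{enumerate}
\item[(i)] admit an edge-transitive group of order at most $M$ is at most $\exp(O(\log^2M))$;
\item[(ii)] admit a semiregular group with at most $k$ vertex orbits is at most $\exp(O(k\log^2n))$;
\item[(iii)] are edge-transitive, but not both semisymmetric and worthy, is at most $\exp(O(\log^2n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix an edge $uv$. For each of the six edges adjacent to it, choose a group element taking $uv$ to that edge. By connectivity, these six elements generate an edge-transitive group $H$. If $H$ has two vertex orbits, the graph is determined by $H$, $H_u$ and $H_v$. Otherwise it is determined by $H$, $H_v$ and an element taking $v$ to $u$. Since $H$ has at most $M^{\log_2M}$ subgroups, Lubotzky's theorem gives the bound.

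(ii) Let $K$ be the group, and choose a transversal of its orbits that induces a connected subgraph. Each neighbour of a vertex of the transversal has the form $v^g$, with $v$ in the transversal and $g\in K$. The at most $4k$ elements $g$ that occur generate $K$. Given $K$ and the number of orbits, there are at most $n^{4k}$ ways to list these neighbours, and the list determines the graph.

(iii) For vertex-transitive graphs, use Theorem~\ref{thm:known} and part (i) with $M=n^2$. By \cite{PW1}, a connected tetravalent semisymmetric graph that is not worthy is the subdivided double of a smaller tetravalent arc-transitive graph. So the same bound holds for these graphs.
\end{proof}

\subsection{Some remarks on polynomials}\label{subsec:poly}

Let $S=\FF_2[x_1,\dots,x_m,y_1,\dots,y_m]$ and $A=S/(x_1^q,\dots,x_m^q,y_1^q,\dots,y_m^q)$. Let $\mm$ be the ideal of $A$ generated by the variables, and put
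\begin{equation}\label{eq:Z}
Z=\Big\{z\in A^m\ :\ \sum_{c=1}^m x_cz_c=0,\ \ \sum_{c=1}^m y_cz_c=0\Big\},\qquad W=Z/\mm Z.
\end{equation}
Both $Z$ and $W$ are bigraded by the degree in the $x$'s and the degree in the $y$'s. We write $Z_{i,j}$ and $W_{i,j}$ for the homogeneous components. In bidegree $(i,j)$ with $i,j<q$, the rings $A$ and $S$ coincide. The next lemma shows that the module $Z$ needs many generators.

\begin{lemma}\label{lem:syz}
We have $\dim W_{q-1,q-1}\geq m\binom{q+m-2}{m-1}$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of forms of degree $q-1$ in $y_1,\dots,y_m$, so that $\dim Y=\binom{q+m-2}{m-1}$. For $z\in Z_{q-1,q-1}$, let $h_c(z)\in Y$ be the coefficient of $x_c^{q-1}$ in $z_c$. Equivalently, $h_c(z)$ is the coefficient of $x_c^q$ in $\sum_dx_dz_d$, computed in $S$. It suffices to show that the map $h=(h_1,\dots,h_m)\colon Z_{q-1,q-1}\to Y^m$ is onto and vanishes on $(\mm Z)_{q-1,q-1}$.

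Fix $c$ and a monomial $y_{d_1}\cdots y_{d_{q-1}}\in Y$. Define monomials of bidegree $(q-1,q-1)$ by
\begin{align*}
\mu_k&=x_c^{q-1-k}y_c^k\ x_{d_1}\cdots x_{d_k}\ y_{d_{k+1}}\cdots y_{d_{q-1}} &&(0\leq k\leq q-1),\\
\nu_k&=x_c^{q-k}y_c^k\ x_{d_1}\cdots x_{d_{k-1}}\ y_{d_{k+1}}\cdots y_{d_{q-1}} &&(1\leq k\leq q-1).
\end{align*}
Then $x_{d_k}\nu_k=x_c\mu_k$ and $y_{d_k}\nu_k=y_c\mu_{k-1}$. With $\mathbf e_1,\dots,\mathbf e_m$ the standard basis of $A^m$, put $z=\sum_k\mu_k\mathbf e_c+\sum_k\nu_k\mathbf e_{d_k}$. In $S$ the sums telescope:
$$\sum_dx_dz_d=x_c\mu_0=x_c^q\,y_{d_1}\cdots y_{d_{q-1}},\qquad
\sum_dy_dz_d=y_c\mu_{q-1}=y_c^q\,x_{d_1}\cdots x_{d_{q-1}}.$$
Thus $z\in Z$. Moreover, $h(z)$ has the chosen monomial in position $c$ and zero elsewhere. So $h$ is onto.

The space $(\mm Z)_{q-1,q-1}$ is spanned by the elements $x_dz'$ with $z'\in Z_{q-2,q-1}$ and $y_dz''$ with $z''\in Z_{q-1,q-2}$.

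The sum $\sum_cx_cz'_c$ has bidegree $(q-1,q-1)$, so it vanishes in $S$. Its coefficient of $x_c^{q-1}$ is the coefficient of $x_c^{q-2}$ in $z'_c$, which is therefore zero. Hence $h(x_dz')=0$.

Similarly, $\sum_cy_cz''_c=0$ in $S$. The sum $\sum_cx_cz''_c$ has bidegree $(q,q-2)$ and vanishes in $A$. So in $S$ it equals $\sum_cx_c^qg_c$, where $g_c$ is the coefficient of $x_c^{q-1}$ in $z''_c$, a form of degree $q-2$ in the $y$'s. Substituting $y_c$ for $x_c$, for all $c$, makes the two sums equal. Therefore $\sum_cy_c^qg_c=0$. A monomial of degree $2q-2$ is divisible by at most one $y_c^q$, so every $g_c$ is zero. Hence $h_c(y_dz'')=y_dg_c=0$.
\end{proof}

\begin{lemma}\label{lem:fix}
If a finite $2$-group $H$ acts linearly on a finite $\FF_2$-space $V$, then $\dim V^H\geq\dim V/|H|$.
\end{lemma}

\begin{proof}
If $g^2=1$, then $(1+g)^2=0$, so $g$ fixes a subspace of at least half the dimension. Apply this along a composition series of $H$.
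\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:iso}}

Let $t,t'\in\ZZ_2^L$. Suppose that $g\in Q$ and $f\in\ZZ_2^P$ satisfy
\begin{equation}\label{eq:gf}
t'(\ell^g)=t(\ell)+(\delta f)(\ell)\qquad\text{for all }\ell\in L.
\end{equation}
To a state $\alpha$ of $\ell$ with respect to $t$ we assign the function $\alpha'(p^g)=\alpha(p)+f(p)$, which is a state of $\ell^g$ with respect to $t'$. Together with the action of $g$ on $\Delta$, this defines an isomorphism $\varphi_{g,f}\colon\Gamma_t\to\Gamma_{t'}$. Note that \eqref{eq:gf} has a solution $f$ exactly when $g$ maps $[t]$ to $[t']$.

\claim{1}{The graph $\Gamma_t$ is connected and worthy. Every isomorphism $\Gamma_t\to\Gamma_{t'}$ maps white vertices to white vertices.}
Consider a $4$-cycle of $\Gamma_t$. A black vertex has only one neighbour over each incident edge of $\Delta$, so the two white vertices of the cycle lie over different edges. Since $\Delta$ is simple, the two black vertices lie over the same link. It follows that two black vertices are opposite in a $4$-cycle exactly when they lie over the same link and share one of their two states. They then have just two common neighbours. Two white vertices are opposite exactly when they carry the same state and lie over consecutive edges of the hexagon in Lemma~\ref{lem:Delta}. In neither case do the two vertices have the same neighbourhood, so $\Gamma_t$ is worthy.

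Consider the equivalence relation generated by being opposite in a $4$-cycle. A white class consists of the six vertices carrying a given state, and we identify the class with that state. A black class, denoted by $(v,\eta)$, consists of the four vertices $(v,\alpha,\beta)$ with a given link $v=(\ell,p,\ell')$ and a given value $\eta=\alpha(p)=\beta(p)$. Since $6\neq4$, isomorphisms map white vertices to white vertices.

Each class lies in one component of $\Gamma_t$. Two distinct states of a line $\ell$ agree at exactly one point $p$. Both are therefore joined, through black vertices, to a state of the next line through $p$. So all states of $\ell$ lie in one component, and this component also contains the states of every line that forms a link with $\ell$. As $\Theta$ is connected, so is $\Gamma_t$. $\hfill\square$

\claim{2}{Every isomorphism $\varphi\colon\Gamma_t\to\Gamma_{t'}$ has the form $\varphi_{g,f}$.}
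By the proof of Claim~1, $\varphi$ maps states to states and black classes to black classes. Let $v=(\ell,p,\ell')$. The class $(v,\eta)$ has neighbours in two states $\alpha_1,\alpha_2$ of $\ell$ and in two states $\beta_1,\beta_2$ of $\ell'$. Each pair $\alpha_i,\beta_j$ is joined by a vertex of the class, while the pairs $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$ are not. Any two distinct states of a line occur as such an unjoined pair. Hence $\varphi$ induces a permutation $g$ of the lines.

A link is determined by its two lines, so $g$ also permutes the links. Since white vertices lie over edges of $\Delta$, the map $g$ is an automorphism of $\Delta$ that takes the hexagon of $\ell$ to the hexagon of $\ell^g$. In particular it preserves antipodal pairs. The $r$ links with a given point form a closed chain of antipodal pairs. So $g$ permutes the points, and it is an automorphism of $\Theta$.

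By Lemma~\ref{lem:Delta}, at each line $g$ either preserves the direction of all six links or reverses all six. The two lines of a link must behave alike. By connectivity, $g$ acts on the colours by a map $c\mapsto\pm c+s$.

For a line $\ell$, let $\pi_\ell$ be the permutation of the types induced by $g\colon\ell\to\ell^g$. Let $(\ell,p,\ell')$ be a link. Then $\pi_\ell$ and $\pi_{\ell'}$ agree on the type of $p$. By Lemma~\ref{lem:types}, $g$ maps two other points of $\ell$ and $\ell'$ that have equal types to points of equal types. Thus $\pi_\ell=\pi_{\ell'}$. So all the $\pi_\ell$ are equal, and $g\in Q$.

Finally, $\varphi$ maps the class $(v,\eta)$ to $(v^g,\eta+f(v))$, for some $f(v)\in\ZZ_2$ independent of $\eta$. If $\varphi$ maps a state $\alpha$ of $\ell$ to $\alpha'$, then $\alpha'(p^g)=\alpha(p)+f(v)$ for both links $v$ that contain $\ell$ and $p$. So $f(v)$ depends only on the point of $v$. Summing over the points of $\ell$ gives \eqref{eq:gf}, and $\varphi=\varphi_{g,f}$. $\hfill\square$

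\medskip
Claims~1 and 2 show that $\Gamma_t$ is not vertex-transitive, and they give the isomorphism criterion. They also show that $\Aut(\Gamma_t)$ is an extension of the code $\ker\delta$ by the stabilizer of $[t]$ in $Q$. Let $U\cong\ZZ_2^2$ consist of the words of $\ker\delta$ that are constant on each type. This group acts regularly on the states of every line.

\claim{3}{The graph $\Gamma_t$ is edge-transitive if and only if $[t]\in T^Q$.}
Every edge of $\Gamma_t$ lies over an incident pair $(v,e)$ of $\Delta$, that is, over an arc. If $\Gamma_t$ is edge-transitive, then the stabilizer of $[t]$ is transitive on the arcs of $\Delta$. By Lemma~\ref{lem:Delta}, it is all of $Q$.

Conversely, let $[t]\in T^Q$. Then every element of $Q$ is induced by an automorphism of $\Gamma_t$. The edges over $(v,e)$ correspond to the eight black vertices over $v$. So it suffices to show that $\ker\delta$ is transitive on these eight vertices for one link $v$.

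Take $v=(\ell,p,\ell')$ with $\ell=(0,0)$, $p=(2,0)$ and $\ell'=(1,-b_1)$. Let $\chi(\lambda)$ be the $b_1$-coordinate of $\lambda$ modulo $2$, and put
$$f(0,\lambda)=f(1,\lambda)=\chi(\lambda),\qquad f(2,\lambda)=0.$$
Since $\chi(a_c)=0$ for all $c$, we have $f\in\ker\delta$. This word vanishes on $\ell$ but not on $\ell'$. Hence $\langle U,f\rangle$ is transitive on the black vertices over $v$. $\hfill\square$

\claim{4}{The graph $\Gamma_t$ is a regular $U$-cover of $\SDD(\Delta)$, and its spectrum does not depend on $t$.}
The group $U$ is semiregular. It has one orbit over each edge of $\Delta$ and two orbits over each vertex of $\Delta$. Each of the latter is joined once to the orbit over each incident edge. Thus $\Gamma_t/U\cong\SDD(\Delta)$.

For $i\in\ZZ_3$, let $U_i$ be the subgroup of order $2$ of $U$ that vanishes on the points of type $i$. Write $\Phi$ for the characteristic polynomial. Decomposing the adjacency matrix according to the four characters of $U$ gives
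$$\Phi(\Gamma_t)\,\Phi(\Gamma_t/U)^2=\Phi(\Gamma_t/U_0)\,\Phi(\Gamma_t/U_1)\,\Phi(\Gamma_t/U_2).$$
So it suffices to show that $\Gamma_t/U_i$ does not depend on $t$.

The white vertices of this quotient are the pairs $(e,\eta)$, where $\eta\in\ZZ_2$ is the value of the state at the point of type $i$. There are four black vertices over a link $(\ell,p,\ell')$. The neighbours of each of them are determined by the pair of values that its states take at the points of type $i$ on $\ell$ and $\ell'$. If $p$ has type $i$, then the pairs $(0,0)$ and $(1,1)$ occur twice each. Otherwise each of the four pairs occurs once. This description does not involve $t$, which proves Claim~4 and completes the proof of Theorem~\ref{thm:iso}. $\hfill\square$

\subsection{Proof of Theorem~\ref{thm:dim}}

\claim{1}{The space $T^\Lambda$ is dual to the space $W$ defined in \eqref{eq:Z}.}
Under the standard pairing on $\ZZ_2^L$, the space $T$ is dual to
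$$(\im\delta)^\perp=\Big\{z\in\ZZ_2^L\ :\ \sum_{\ell\ni p}z(\ell)=0\ \text{ for all }p\in P\Big\}.$$
Write the elements of the group algebra $\FF_2[\Lambda]$ as sums of symbols $X^\lambda$. Since $q$ is a power of $2$, putting $x_c=1+X^{a_c}$ and $y_c=1+X^{b_c}$ identifies this algebra with $A$, and its augmentation ideal with $\mm$. Encode $z$ by the elements $z_c=\sum_\lambda z(c,\lambda)X^\lambda$, for $c\in\ZZ_r$. The conditions at the points of the three types become
$$\sum_{c\in\ZZ_r}z_c=0,\qquad\sum_{c\in\ZZ_r}X^{a_c}z_c=0,\qquad\sum_{c\in\ZZ_r}X^{b_c}z_c=0.$$
The first equation determines $z_0$. Adding it to the other two gives the equations in \eqref{eq:Z}. So $(\im\delta)^\perp$ is identified with $Z$, and $\Lambda$ acts by multiplication. The $\Lambda$-invariant functionals on $Z$ are those that vanish on $\mm Z$. $\hfill\square$

\medskip
Let $\theta$ be the automorphism of $\Lambda$ given by $a_c\mapsto b_c-a_c$ and $b_c\mapsto-a_c$. It has order $3$. The maps $(i,\lambda)\mapsto(i+1,\theta\lambda)$ on points and $(c,\lambda)\mapsto(c,\theta\lambda-a_c)$ on lines define an element $\rho\in Q$ of order $3$.

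\claim{2}{We have $\dim T^{\langle\Lambda,\rho\rangle}\geq\dim W_{q-1,q-1}$.}
By Claim~1, the left-hand side equals the dimension of the fixed space $W^\rho$. The action on $Z$ is given by $(\rho z)_c=X^{-a_c}\theta(z_c)$. Modulo $\mm^2$ we have $\theta(x_c)\equiv x_c+y_c$ and $\theta(y_c)\equiv x_c$. So $\rho$ preserves the filtration of $W$ by total degree. On the successive quotients it acts as the linear substitution
$$\rho_0\colon\quad x_c\mapsto x_c+y_c,\qquad y_c\mapsto x_c\qquad(1\leq c\leq m).$$
Since $\rho$ has odd order, $\dim W^\rho=\dim W^{\rho_0}$.

Extend scalars to $\FF_4=\FF_2(\omega)$. The group ${\rm GL}_2(\FF_4)$ acts on $S\otimes\FF_4$ by applying the same substitution to every pair $(x_c,y_c)$. It preserves the ideal generated by the $q$-th powers of the variables, and also the system of equations \eqref{eq:Z}. Hence it acts on $W\otimes\FF_4$. In this group $\rho_0$ is conjugate to ${\rm diag}(\omega,\omega^{-1})$, which acts in bidegree $(i,j)$ as the scalar $\omega^{i-j}$. Thus $\dim W^{\rho_0}\geq\dim W_{q-1,q-1}$. $\hfill\square$

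\medskip
By \eqref{eq:Q}, the subgroup $\langle\Lambda,\rho\rangle$ is normal in $Q$, and the quotient is a $2$-group of order $4r$. Apply Lemma~\ref{lem:fix} to the action of this quotient on $T^{\langle\Lambda,\rho\rangle}$. Together with Claim~2 and Lemma~\ref{lem:syz}, this proves Theorem~\ref{thm:dim}. $\hfill\square$

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:typical}}

Fix a power of two $r\geq4$ such that $m=r-1$ satisfies $1/(2m)<\varepsilon$. Given a large $n$, let $q$ be the largest power of $2$ with $48rq^{2m}\leq n$. Then $q>\frac12(n/48r)^{1/(2m)}$, so Theorem~\ref{thm:dim} gives
$$\dim T^Q\ \geq\ \frac{m\,q^{m-1}}{4r\,(m-1)!}\ \geq\ c_r\,n^{\frac12-\frac1{2m}},$$
where $c_r>0$ depends only on $r$.

Each element of $T^Q$ is a $Q$-orbit by itself. By Theorem~\ref{thm:iso}, these elements therefore give $2^{\dim T^Q}$ pairwise nonisomorphic graphs with all the required properties. For large $n$ this number exceeds $\exp(n^{1/2-\varepsilon})$, and Theorem~\ref{thm:main} follows.

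We turn to the corollary, where we may assume that $\varepsilon<1/4$. By Lemma~\ref{lem:few}, at most $\exp(O(n^{1/2-\varepsilon}\log^2n))$ graphs fail one of (a), (b) and (c). By Theorem~\ref{thm:main}, the total number of graphs is at least $\exp(n^{1/2-\varepsilon/2})$. It remains to show that (b) implies (d) for large $n$.

Let $G=\Aut(\Gamma)$, and let $K$ be a maximal semiregular normal subgroup of $G$. An automorphism of prime order at least $5$ that fixes a vertex also fixes its neighbours, and hence all vertices. So $G_v$ is a $\{2,3\}$-group, and it is solvable by Burnside's theorem.

Babai, Goodman and Pyber \cite{BGP} proved that a finite group with a solvable subgroup of index at most $n$ has a solvable normal subgroup of index at most $n^C$, where $C$ is an absolute constant. As $|K|\leq n$, property (b) gives $|G/K|>n^C$ for large $n$. So $G/K$ has a nontrivial solvable normal subgroup, and hence a nontrivial elementary abelian normal $p$-subgroup $N/K$.

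By the maximality of $K$, the group $N$ is not semiregular. By connectivity, some stabilizer $N_w$ acts nontrivially on the neighbours of $w$. This stabilizer embeds in $N/K$, so it is a $p$-group. It is normal in $G_w$, whose orbits on the neighbours of $w$ have length $2$ or $4$. Therefore $p=2$, and (d) holds. $\hfill\square$

\section{Further examples}\label{sec:examples}

We end with a numerical instance and a comparison with the graphs of \cite{KMP}.

\begin{example}
Let $r=4$. The graphs $\Gamma_t$ have $192q^6$ vertices, and $\dim T^Q\geq3q(q+1)/32$. For $q=2^6$ we obtain at least $2^{390}$ cospectral semisymmetric graphs of order $3\cdot2^{42}$. For $q=2^{10}$ we obtain at least $2^{98400}$ of them, of order $3\cdot2^{66}$.
\end{example}

\begin{example}
The quotient $\Delta/\Lambda$ has vertex set $\ZZ_3\times\ZZ_r$, with $(i,c)$ adjacent to $(i\pm1,c+1)$. In the notation of \cite{KMP}, it is the $\ZZ_3$-cover of the doubled cycle associated with the polynomial $1+x+\dots+x^{r-1}$.

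Now let $[t]\in T^Q$. The group $\Aut(\Gamma_t)$ is an extension of $\ker\delta$ by $Q$, and so it is solvable. Its elements that fix every colour form a normal subgroup. This subgroup has one orbit on the white vertices for each colour, and one orbit on the black vertices for each pair of consecutive colours. The corresponding simple quotient of $\Gamma_t$ is a cycle of length $2r$. Thus the lower bound of Theorem~\ref{thm:main} holds even for graphs with a solvable automorphism group and a cycle of fixed length as a normal quotient.
\end{example}

\begin{remark}
Let $f(n)$ be the number of connected tetravalent edge-transitive graphs of order at most $n$. By Theorem~\ref{thm:main} and the trivial upper bound, every limit point of $\log\log f(n)/\log n$ lies in $[1/2,1]$. We leave open whether the limit exists, and whether it equals $1$.
\end{remark}

\end{document}
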